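\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{2.5mm}{2.5mm}\par\medskip}
\newcommand{\dist}{\operatorname{dist}}

\title{\large\bf Partitioning planar and locally planar graphs into\\
a linear forest and a 2-degenerate graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Confirming a conjecture of Borodin, Thomassen proved in 1995 that the vertices of
a planar graph can be partitioned into a forest and a $2$-degenerate graph. We
show that the forest can be chosen to be a linear forest. We then prove the same
for every graph embedded in a surface of Euler genus $g$ with no non-contractible
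cycle shorter than $4000\log_2(g+1)$. This bound is best possible up to the
constant. The result strengthens both the five-color theorem for locally planar
graphs and the theorem that these graphs can be partitioned into three forests.
The proof is elementary and does not use the Four-Color Theorem.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, unless they are called multigraphs. A \emph{linear
forest} is a disjoint union of paths. A graph is \emph{$d$-degenerate} if its
vertices can be ordered so that each has at most $d$ earlier neighbors. All
partitions are vertex partitions, and each part is identified with the subgraph
that it induces.

Three forests suffice to partition a planar graph \cite{CKW}, and two do not
\cite{CK}. The first statement has three classical refinements. By a theorem of
Poh \cite{Poh}, the forests may be taken to be linear. By Borodin's acyclic
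coloring theorem \cite{Borodin}, one of them may be taken to be an independent
set. Finally, Thomassen \cite{T95} proved Borodin's conjecture that a planar
graph can be partitioned into a forest and a $2$-degenerate graph.

For triangle-free planar graphs two forests suffice, and recent work asks how
small the maximum degree of one of them can be made. Dross, Montassier and Pinlou
\cite{DMP} obtained $5$, Feghali and \v{S}\'amal \cite{FS} obtained $3$, and Liu
and Xu \cite{LX} obtained $2$. The conjectured value is $0$ \cite{KT,RW}. We do
not settle that conjecture. Instead we ask the same question about Thomassen's
theorem, which concerns all planar graphs and gives no bound on the degrees in
the forest.

\begin{theorem}\label{thm:planar}
Every planar graph can be partitioned into a linear forest and a $2$-degenerate
graph.
\end{theorem}

Our main result extends this to all surfaces. The \emph{edge-width} of an
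embedded graph is the length of a shortest non-contractible cycle (infinite if
there is none), and graphs of large edge-width are called \emph{locally planar}.
Thomassen \cite{T93} proved that edge-width exponential in the genus forces
$5$-colorability on orientable surfaces. DeVos, Kawarabayashi and Mohar
\cite{DKM} proved that locally planar graphs are $5$-choosable, and Postle and
Thomas \cite{PT} used their theory of hyperbolic families to lower the required
edge-width to a logarithmic function of the genus. Han, Wang, Wu, Zhou and Zhu
\cite{HWWZZ} showed that locally planar graphs are weakly $4$-degenerate. As for
partitions, \v{S}krekovski \cite{Skrekovski} showed that locally planar graphs
can be partitioned into three forests (see also \cite{KRU}). To our knowledge,
none of the three refinements above was known for them.

\begin{theorem}\label{thm:main}
Let $G$ be a graph embedded in a surface of Euler genus $g$ with edge-width at
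least $4000\log_2(g+1)$. Then $G$ can be partitioned into a linear forest and a
$2$-degenerate graph.
\end{theorem}

A greedy algorithm partitions a $2$-degenerate graph into an independent set and
a forest. Hence Borodin's refinement extends as well, with one forest linear.

\begin{corollary}\label{cor}
Every graph as in Theorem~\ref{thm:main}, and in particular every planar graph,
can be partitioned into an independent set, a forest and a linear forest.
\end{corollary}

In particular these graphs are $5$-colorable. They also have a $4$-coloring in
which three classes are independent and the fourth is a linear forest. Without
an assumption on the edge-width, Choi and Esperet \cite{CE} obtained such a
coloring with a fourth class of maximum degree $9g-4$, for $g\ge1$.

The logarithm in Theorem~\ref{thm:main} is necessary. Indeed, there are
$n$-vertex graphs of girth $\Omega(\log n)$ that are not $5$-colorable
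\cite{Erdos}, and they embed with Euler genus less than $n^2$. Already in the
plane, the $2$-degenerate graph cannot be replaced by a forest \cite{CK}. Nor
can the linear forest be replaced by an independent set, because deleting an
independent set from the icosahedron leaves minimum degree at least $3$. We do
not know whether a forest of maximum degree $1$ would suffice.

Several ingredients of the proofs are borrowed. Fixing an edge and splitting
along chords is Thomassen's method \cite{T94}. Putting an induced path into the
linear forest goes back to Poh \cite{Poh}, and reserving the neighbors of
deleted vertices for the other part is done in \cite{FS,LX}. Cutting along
shortest curves is a standard technique on surfaces \cite{T93,MT}. As in
\cite{PT}, the logarithm comes from comparing the size of an obstruction with
its genus.

We close this section with some notation. Let $R\subseteq Q\subseteq V(G)$,
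where $R$ is a clique with at most two vertices, possibly empty. A partition
$(A,L)$ of $V(G)$ is \emph{valid for $(G,Q,R)$} if the following hold.
\begin{enumerate}[label={(C\arabic*)},leftmargin=1.3cm]
\item $Q\subseteq A$.
\item $G[L]$ is a linear forest.
\item $A$ has an ordering that begins with the vertices of $R$ and in which
every vertex has at most two earlier neighbors.
\end{enumerate}
A \emph{$Q$-cut} of $G$ is a clique $S\subseteq Q$ with $0\le|S|\le2$ such that
$G-S$ is disconnected. Given a $Q$-cut $S$, write $G=G_1\cup G_2$, where
$G_1,G_2$ are proper induced subgraphs with $V(G_1)\cap V(G_2)=S$ and
$R\subseteq V(G_1)$. Suppose that $(A_1,L_1)$ is valid for
$(G_1,Q\cap V(G_1),R)$ and $(A_2,L_2)$ is valid for $(G_2,Q\cap V(G_2),S)$. Then
their union is valid for $(G,Q,R)$, since no edge joins $L_1$ to $L_2$ and we
may list $A_2\setminus S$ after $A_1$. We call this \emph{gluing} along $S$.

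\section{The proof of Theorem \ref{thm:planar}}

The induction requires the whole outer boundary to stay out of the linear forest.

\begin{theorem}\label{thm:rooted}
Let $G$ be a plane graph, let $Q$ be the set of vertices incident with the outer
face, and let $R\subseteq Q$ be a clique with at most two vertices. Then some
partition is valid for $(G,Q,R)$.
\end{theorem}

\begin{proof}
Choose a counterexample with the fewest vertices and, among these, with the most
edges. It has at least three vertices, and every bounded face is a triangle. By
minimality and gluing, $G$ has no $Q$-cut. Hence the outer face is bounded by an
induced cycle.

Pick $v\in Q\setminus R$. In their order around $v$, the neighbors of $v$ form a
path $v^-u_1\cdots u_kv^+$, where $v^-,v^+\in Q$ and no $u_i$ is in $Q$. Let $P$
be a shortest $u_1$--$u_k$ path in $G[\{u_1,\dots,u_k\}]$, taken to be empty if
$k=0$. If $k\ge2$, let $Y$ be the set of vertices strictly inside the cycle
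formed by $P$ and $v$. Otherwise let $Y=\emptyset$. Every $u_i$ lies in
$V(P)\cup Y$, and $Y\cap Q=\emptyset$. Put
\[
G_1=G-(\{v\}\cup V(P)\cup Y),\qquad G_2=G[Y\cup\{v\}].
\]
The path $P$ lies in the outer face of each $G_i$. So every vertex of $G_i$ that
belongs to $Q$ or has a neighbor on $P$ is incident with that face. By
minimality, the theorem gives a partition $(A_1,L_1)$ of $G_1$ whose ordering
begins with $R$, and a partition $(A_2,L_2)$ of $G_2$ whose ordering begins with
$v$.

There are no edges between $L_1$, $V(P)$ and $L_2$, so their union induces a
linear forest. List $A_2$ after $A_1$. The only edges between these two sets are
$vv^-$ and $vv^+$, and $v$ comes first in $A_2$. Thus
$(A_1\cup A_2,\,L_1\cup V(P)\cup L_2)$ is valid for $(G,Q,R)$, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}

We remove vertices as in the previous section, as long as the removed set does
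not come close to itself around a handle or crosscap. When it does, we try to
cut the surface along an induced path. If this fails everywhere, a counting
argument produces a short non-contractible cycle.

We use two standard facts about surfaces \cite{MT}. A contractible cycle bounds
a disk. Also, for a triangulation of a surface of Euler genus $g$, the binary
cycle space modulo the span of the face boundaries has dimension $g$.

\begin{lemma}\label{lem:triangulation}
If Theorem~\ref{thm:main} is false, then it fails for a triangulation of a
surface of Euler genus $g\ge1$ in which every triangle bounds a face.
\end{lemma}

\begin{proof}
Take a connected counterexample $G$. We may assume that the embedding is
cellular, since replacing the faces by disks neither increases the Euler genus
nor decreases the edge-width. By Theorem~\ref{thm:planar}, $g\ge1$. Put
$w=4000\log_2(g+1)$.

In each face, with boundary walk $a^0_1\cdots a^0_m$, draw concentric cycles
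$a^j_1\cdots a^j_m$ for $1\le j\le\lceil w\rceil$. Join $a^j_i$ to $a^{j-1}_i$
and $a^{j-1}_{i+1}$, and join a new central vertex to the innermost cycle. This
gives a triangulation. A cycle shorter than $w$ through a central vertex stays
inside one old face. A cycle avoiding the central vertices is homotopic to a
closed walk of $G$ that is no longer, obtained by replacing each $a^j_i$ with
$a^0_i$. So the edge-width is still at least $w$.

We may therefore let $G$ be a counterexample that triangulates the surface and,
subject to this, has the fewest vertices. Suppose that a triangle $T=abc$ bounds
a disk with a vertex in its interior, and let $G_2$ be the plane graph drawn in
this closed disk. By minimality, $G-(V(G_2)\setminus V(T))$ has a partition into
a $2$-degenerate part $A$ and a linear forest $L$.

If $V(T)\subseteq A$, apply Theorem~\ref{thm:rooted} to $G_2$ with $R=\{a,b\}$.
In the resulting ordering, $c$ has no earlier neighbors besides $a$ and $b$, so
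it can be moved to the third place. Otherwise apply Theorem~\ref{thm:rooted} to
$G_2-(V(T)\cap L)$ with $R=V(T)\cap A$, noting that all neighbors of the deleted
vertices are on the outer face. In both cases the partition extends to $G$, with
the new vertices of the $2$-degenerate part listed last. This is a contradiction.
\end{proof}

From now on, $G$ is a triangulation of a surface of Euler genus $g\ge1$, its
edge-width is at least $w=4000\log_2(g+1)$, and each of its triangles bounds a
face. The neighbors of a vertex $v$ then induce a cycle, the \emph{link} of $v$.
It follows that deleting a clique of at most two vertices leaves $G$ connected.
All distances are measured in $G$.

A \emph{chain} is a set of edges, and chains are added modulo $2$. A walk is
identified with the sum of its edges. For a set $\mathcal F$ of faces,
$\partial\mathcal F$ denotes the sum of their boundaries, and chains of this
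form are \emph{null}. Every closed walk shorter than $w$ is null. By joining the
ends of each edge to a fixed vertex along shortest paths, we deduce that
\begin{equation}\label{eq:local}
\text{a closed walk lying within distance $100$ of some vertex is null.}
\end{equation}

Let $X\subseteq V(G)$. A chain $M$ is \emph{$X$-trivial} if
$M+\partial\mathcal F\subseteq E(G[X])$ for some set $\mathcal F$ of faces. Fix
such an $\mathcal F$, and let $u\notin X$ be incident with no edge of $M$. Then
$\mathcal F$ contains all or none of the faces at $u$. We call this alternative
the \emph{type} of $u$. Adjacent vertices that both have a type have the same
type. The case $X=\emptyset$ applies to null chains.

An \emph{$X$-walk} is a walk with both ends in $X$. We say that $X$ is
\emph{good} if $G[X]$ is nonempty and connected, and every $X$-walk of length at
most $15$ is $X$-trivial.

\begin{theorem}\label{thm:strong}
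Let $X$ be good, let $K=V(G)\setminus X$, and let $Q$ be the set of vertices of
$K$ with a neighbor in $X$. Let $R\subseteq Q$ be a clique with at most two
vertices. Then some partition is valid for $(G[K],Q,R)$.
\end{theorem}

Theorem~\ref{thm:main} follows from this and Lemma~\ref{lem:triangulation}.
Indeed, a single vertex forms a good set, and it can be added to the linear
forest because all its neighbors lie in $Q$.

\medskip
\begin{proof}
Choose a counterexample with $|K|$ minimum. Then $K\ne R$, and since $G-R$ is
connected, $Q\setminus R\ne\emptyset$. Call an $X$-walk \emph{essential} if it
is not $X$-trivial. Essential walks have length at least $16$.

\begin{claim}\label{cl:cut}
$G[K]$ has no $Q$-cut. In particular, it is connected.
\end{claim}
\begin{proof}
Let $S$ be a $Q$-cut, and split $K\setminus S$ into nonempty sets $K_1,K_2$ with
no edges between them. We show that $X_1=X\cup K_2$ is good. It is connected
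because $G-S$ is connected.

It suffices to consider an $X_1$-walk of length at most $15$ with at least one
inner vertex and with all inner vertices in $K_1\cup S$. Suppose that one of its
end edges is $us$ with $u\in K_2$. Then $s\in S$. The link of $s$ stays
connected after deleting $S$, so it contains a path avoiding $S$ from $u$ to a
vertex $x\in X$, with no earlier vertex in $X$. This path lies in $G[X_1]$.
Adding the faces at $s$ along it shows that $us+xs$ is $X_1$-trivial. Replacing
$us$ by $xs$, at both ends if necessary, gives an $X$-walk of the same length,
which is $X$-trivial. So the original walk is $X_1$-trivial.

Thus $X\cup K_2$ is good, and by symmetry so is $X\cup K_1$. Minimality and
gluing along $S$ now give a valid partition, a contradiction.
\end{proof}

\begin{claim}\label{cl:link}
For each $v\in Q$, the neighbors of $v$ in $K$ induce a path $\Pi_v$, possibly
empty. Its ends are in $Q$, and its inner vertices are not.
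\end{claim}
\begin{proof}
Suppose that $x,x'\in X$ separate two vertices of $K$ on the link of $v$. The
walk $xvx'$ is $X$-trivial, and with respect to it those two vertices have
different types. Every vertex of $K\setminus\{v\}$ has a type, so $\{v\}$ is a
$Q$-cut of $G[K]$, contrary to Claim~\ref{cl:cut}. Hence $\Pi_v$ is a path. Each
of its ends is next to a vertex of $X$ on the link, and so lies in $Q$.

Suppose that an inner vertex $u$ of $\Pi_v$ is in $Q$. Then there is an
$X$-trivial walk $xvux'$ with $x,x'\in X$. Exactly one of the two faces at $vu$
belongs to the corresponding set $\mathcal F$, so the two neighbors of $u$ on
$\Pi_v$ have different types. Thus $\{u,v\}$ is a $Q$-cut, again a contradiction.
\end{proof}

Let $U_v$ be the set of inner vertices of $\Pi_v$.

\begin{claim}\label{cl:peel}
Each $v\in Q\setminus R$ lies on an essential walk of length at most $19$.
\end{claim}
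\begin{proof}
The set $X'=X\cup\{v\}\cup U_v$ is connected and disjoint from $R$. Suppose that
it is good, and take the partition $(A,L)$ of $G-X'$ given by minimality, with
the same $R$. No neighbor of $U_v$ is in $L$, so $L\cup U_v$ induces a linear
forest. The vertex $v$ has at most two neighbors in $A$, so it can be listed
last. This gives a valid partition of $G[K]$, a contradiction.

Hence some $X'$-walk of length at most $15$ is not $X'$-trivial. At least one of
its ends is outside $X$. Extend each such end to $X$ through $v$, using at most
two edges of $G[X']$. The resulting $X$-walk is not $X'$-trivial, and is
therefore essential.
\end{proof}

Call an essential walk \emph{tight} if it has length at most $19$ and meets no
shorter essential walk. Start with the walk from Claim~\ref{cl:peel} and, while
possible, replace it by a shorter essential walk that meets it. At most three
replacements occur, and $19+18+17+16=70$. Hence
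\begin{equation}\label{eq:near}
\text{for each $v\in Q\setminus R$, some tight walk lies within distance $70$ of $v$.}
\end{equation}
A tight walk $P=p_0p_1\cdots p_\ell$ satisfies $16\le\ell\le19$ and
\begin{equation}\label{eq:geo}
\dist(p_i,X)=\min\{i,\ell-i\},\qquad \dist(p_i,p_j)=|i-j|.
\end{equation}
For the first equality, a shorter path from $p_i$ to $X$ would express $P$ as
the sum of two shorter $X$-walks through $p_i$, and one of them would be
essential. For the second, replacing a segment of $P$ by a shorter path changes
$P$ by a null chain.

\begin{claim}\label{cl:cycles}
$G[Q]$ is a disjoint union of cycles, and $U_b\cap U_v\ne\emptyset$ for each
edge $bv$ of $G[Q]$. No union of some but not all of these cycles is null.
\end{claim}
\begin{proof}
A tight walk exists, so $|K|\ge15$. If $\Pi_v$ had at most two vertices, they
would form a $Q$-cut isolating $v$. So $U_v\ne\emptyset$, and $v$ has exactly
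two neighbors in $Q$, namely the ends of $\Pi_v$. If $b$ is one of them, then
the next vertex on $\Pi_v$ belongs to $U_b\cap U_v$.

It follows that, for each cycle $B$ of $G[Q]$, the set $\bigcup_{v\in V(B)}U_v$
is connected. It contains all neighbors of $B$ in $K\setminus Q$. Since $G[K]$
is connected, so is $G[K\setminus Q]$.

Now let $\Gamma$ be a null union of cycles of $G[Q]$. With respect to $\Gamma$,
all vertices of $X$ have one type, and so do all vertices of $K\setminus Q$.
Looking at the link of a vertex of $Q$, we see that these two types differ if
the vertex is on $\Gamma$ and agree if it is not. Thus $\Gamma$ is empty or all
of $G[Q]$.
\end{proof}

Call $c\in K$ a \emph{junction} if there are three walks of length at most $21$
from $c$ to $X$, each meeting $X$ only in its last vertex, such that no sum of
two of them is $X$-trivial. The next claim is the heart of the proof.

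\begin{claim}\label{cl:junction}
For every tight walk $P=p_0\cdots p_\ell$, there is a junction at distance at
most $4$ from some vertex of $P$.
\end{claim}
\begin{proof}
We shall bend the two ends of $P$ so that each runs around a vertex of $Q$.

Put $y=p_3$, and let $B$ be the cycle of $G[Q]$ through $p_1$. If $B$ lay within
distance $3$ of $y$, then it would be null by \eqref{eq:local}. By
Claim~\ref{cl:cycles} it would then contain $p_{\ell-1}$, contrary to
\eqref{eq:geo}. So $B$ has a vertex at distance at least $4$ from $y$. Follow
$B$ from $p_1$ in each direction up to the first vertex at distance $3$ from
$y$. The two vertices reached are distinct and nonadjacent, so one of them, say
$v$, is not in $R$. Let $b$ be the vertex preceding $v$. Then $\dist(y,b)=2$.
Since $\dist(y,X)=3$, the vertex $y$ has a neighbor in $U_b$, and it has none in
$U_v$.

Write $\Pi_v=bu_1\cdots u_mv^+$. Let $H$ be a shortest $y$--$u_m$ path in
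$G[\{y\}\cup U_b\cup U_v]$, which is connected by Claim~\ref{cl:cycles}. Let $h$
be the second vertex of $H$, and let $u$ be its last vertex outside $U_v$. Then
$h,u\in U_b$, and $H$ ends with $uu_j\cdots u_m$ for some $j$. Let $Z$ be the
$4$-cycle $buu_jvb$, and let $x\in X$ be a neighbor of $v$. Make the same
construction at the other end of $P$, starting from $y'=p_{\ell-3}$, and mark
its objects with primes.

Both $H$ and $Z$ lie within distance $4$ of $y$, both $H'$ and $Z'$ lie within
distance $4$ of $y'$, and $\dist(y,y')\ge10$. Moreover, the vertices of $H-y$
and $H'-y'$ are at distance $2$ from $X$. Together with \eqref{eq:geo}, this
shows that
\[
D=V(H)\cup\{p_3,\dots,p_{\ell-3}\}\cup V(H')
\]
induces a path disjoint from $Q$. Consider also the $X$-walk
\[
P^*=x\,v\,b\,h\,p_3\cdots p_{\ell-3}\,h'\,b'\,v'\,x'
\]
of length $\ell+2\le21$. The chain $P+P^*$ is a sum of two $X$-walks of length
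$7$, so $P^*$ is essential.

The cycle $Z$ is contractible. Let $\Delta$ be its open side that contains the
face $vbu_1$, and let $Y$ be the set of vertices in $\Delta$. The neighbors of
$v$ in $Y$ are exactly $u_1,\dots,u_{j-1}$. Since $X$ is connected, contains $x$
and avoids $Z$, it lies outside $\Delta$. Hence $Y\cap Q=\emptyset$. The
connected set $\{p_3,\dots,p_{\ell-3}\}\cup V(H')\cup\{b',v',x'\}$ also avoids
$Z$, and it meets $X$, so it lies outside $\Delta$. It follows that $H$ and
$P^*$ avoid $\Delta$. Closing $P^*$ by a path in $G[X]$ gives a closed walk that
avoids $\Delta$ and is not null. So the other side of $Z$ is not a disk, and
$\Delta$ is. The same holds for $\Delta'$. Each of $Z,Z'$ lies outside the closed
disk bounded by the other, so these two closed disks are disjoint.

Let $X'=X\cup D\cup\{v,v'\}$. This set is connected and disjoint from $R$.
Suppose that it is good. Take the partition $(A,L)$ of $G-X'$ given by
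minimality, with the same $R$, and discard the vertices of $Y\cup Y'$ from it.
Add $D$ to $L$, which is possible because no neighbor of $D$ is in $L$. Append
$v$ to $A$; its only neighbors in $K\setminus(D\cup Y)$ are $b$ and $v^+$.
Append $v'$ likewise. Next apply Theorem~\ref{thm:rooted} to the plane graph
$G[Y\cup\{b,v\}]$ drawn in the closure of $\Delta$, with the clique $\{b,v\}$.
All neighbors of $u$ and $u_j$ in this graph are on its outer face, so the
resulting linear forest can be added to $L$. The other vertices of $Y$ are
appended to $A$ in the order provided. Treating $Y'$ in the same way yields a
valid partition of $G[K]$, a contradiction.

So $X'$ is not good. Let $M$ be a shortest $X'$-walk that is not $X'$-trivial.
It has length at most $15$, and its inner vertices avoid $X'$. The set
$X_0=D\cup\{v,v',x,x'\}$ is a connected subset of $X'$ lying within distance
$17$ of $y$. Closing up through $G[X_0]$ and using \eqref{eq:local}, we see that
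\begin{equation}\label{eq:X0}
\text{every $X_0$-walk of length at most $21$ is $X'$-trivial.}
\end{equation}
Thus the ends of $M$ are not both in $X_0$, and as $X$ is good, they are not
both in $X$. So $M$ runs from a vertex $c\in D\cup\{v,v'\}$ to $X$.

The vertex $c$ either lies on $P^*$ or is adjacent to one of $b,v,b',v'$. Step
onto $P^*$ if necessary, and follow it in each of its two directions. This gives
walks $M_1,M_2$ of length at most $21$ from $c$ to $x$ and $x'$, with
$M_1+M_2=P^*$. By \eqref{eq:X0}, both are $X'$-trivial. Hence $M+M_1$ and
$M+M_2$ are not $X'$-trivial, and so not $X$-trivial. Therefore $c$ is a
junction, and it is within distance $4$ of a vertex of $P$.
\end{proof}

By Claim~\ref{cl:cycles}, each vertex of $R$ has a neighbor in $Q\setminus R$.
So by \eqref{eq:near} and Claim~\ref{cl:junction}, every vertex of $Q$ is within
distance $75$ of a junction. Choose a maximal set $\{c_1,\dots,c_k\}$ of
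junctions at pairwise distance more than $40$. Then $k\ge1$, and every vertex of
$Q$ is within distance $115$ of some $c_i$.

For each $i$, remove the last edges from the three walks at $c_i$. What remains
is a connected subgraph of $G[K]$ within distance $20$ of $c_i$. A spanning tree
of it contains three paths, possibly of length zero, that start at a common
vertex, are otherwise disjoint, and lead to the three removed edges. Together
with these edges, they form three paths to $X$, the \emph{legs} of the $i$th
\emph{tripod}. By \eqref{eq:local}, the sum of two legs differs from the sum of
the corresponding two walks by a null chain, so it is not $X$-trivial. In
particular, the three legs are edge-disjoint. Different tripods share no vertex
of $K$.

Let $G_0$ be the union of $G[Q]$ and the tripods, with the vertices of $X$
deleted. Let $r$ be the dimension of the cycle space of $G_0$ modulo null chains.

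\begin{claim}\label{cl:rank}
$r\ge k/4$.
\end{claim}
\begin{proof}
Let $W$ be the space of chains consisting of zero or two legs from each tripod.
It has dimension $2k$. A set of tripod edges belongs to $W$ if and only if it
has even degree at every vertex of $K$.

We first show that the subspace $W_1$ of $X$-trivial chains in $W$ has dimension
at most $3k/2$. Put two faces in the same \emph{region} whenever they share an
edge that belongs neither to a tripod nor to $G[X]$, and take the transitive
closure. For a region $\Phi$, the chain $z_\Phi=\partial\Phi\setminus E(G[X])$
belongs to $W_1$. Conversely, each $z\in W_1$ equals
$\partial\mathcal F\setminus E(G[X])$ for some $\mathcal F$, and this
$\mathcal F$ is a union of regions. So the chains $z_\Phi$ span $W_1$. A nonzero
$z_\Phi$ contains at least four legs, since the sum of two legs of one tripod is
not $X$-trivial. Each of the $3k$ legs lies in $z_\Phi$ for at most two regions
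$\Phi$. Hence at most $6k/4$ regions have $z_\Phi\ne0$, as required.

Let $q$ be the number of cycles of $G[Q]$. The last edge of each leg joins $X$
to one of these cycles. Let $W_0$ consist of the chains in $W$ that have an even
number of last edges at each cycle. Its codimension in $W$ is at most $q-1$.
Given $z\in W_0$, pair up its last edges at each cycle, and replace each pair by
a path along that cycle joining their ends. The result belongs to the cycle
space of $G_0$. Each replacement adds an $X$-walk whose inner vertices are all
in $Q$. Such a walk is a sum of $X$-walks of length at most $3$, so it is
$X$-trivial. Since null chains are $X$-trivial, we obtain
\[
r\ge\dim W_0-\dim W_1\ge k/2-(q-1).
\]
Claim~\ref{cl:cycles} gives $r\ge q-1$. Adding the two inequalities proves the
claim.
\end{proof}

As $r\le g$, it follows that $k\le4g$. It remains to find a short closed walk
that is not null.

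For each vertex of $G_0$, fix a path of length at most $115$ to one of
$c_1,\dots,c_k$. Each edge of $G_0$ then extends to a walk of length at most
$231$ with both ends in $\{c_1,\dots,c_k\}$. Regard these walks as the edges of
a multigraph $J$ on $\{c_1,\dots,c_k\}$, with loops allowed. Summing the walks
maps the cycle space of $J$ into that of $G$. The image contains the cycle space
of $G_0$, because the fixed paths cancel. So we can choose a maximal spanning
forest of $J$ and $r$ further edges whose fundamental cycles have independent
images modulo null chains. They form a multigraph $J'$ whose cycle space has
dimension $r$, and in which every cycle corresponds to a closed walk of $G$ that
is not null.

Let $t=\lfloor\log_{5/4}k\rfloor$. We show that $J'$ has a cycle of length at
most $2t+2$, by the usual ball-growing argument. Suppose that it has none. Let
$N_j$ be the ball of radius $j$ around some vertex of $J'$, and take the least
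$j$ with $|N_{j+1}|<\frac54|N_j|$. Then $j\le t$. Hence $N_j$ induces a tree,
and each vertex of $N_{j+1}\setminus N_j$ sends exactly one edge to $N_j$.
Deleting $N_j$ therefore lowers the dimension of the cycle space by less than
$|N_j|/4$. Repeating this until no vertex is left gives $r<k/4$, contrary to
Claim~\ref{cl:rank}.

Thus $G$ has a closed walk of length at most $231(2t+2)$ that is not null.
Consequently
\[
w\le231\bigl(2\log_{5/4}(4g)+2\bigr)\le1436\log_2g+3333<4000\log_2(g+1)=w.
\]
This contradiction proves Theorem~\ref{thm:strong}, and with it
Theorem~\ref{thm:main}.
\end{proof}

\end{document}
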